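\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}{Remark}[section]

\newcommand{\finbox}{\hspace*{\fill}$\rule{0.17cm}{0.17cm}$}
\newcommand{\BB}{\hspace*{\fill}$\rule{0.17cm}{0.17cm}\ \rule{0.17cm}{0.17cm}$}
\newcommand{\Proof}{\noindent{\bf Proof. }}
\newcommand{\RR}{{\bf R}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cone}{{\rm cone}}

\begin{document}

\title{The Integer Carath\'eodory Property \\ of Arborescence Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that every integral element of a dilated arborescence polytope is
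a non-negative integer combination of affinely independent arborescences. This
answers a question of Gijswijt and Regts that goes back to Seb\H{o}. More
strongly, every arborescence polytope has a regular unimodular triangulation.
The results extend to branchings with prescribed root-sets, to covers of
intersecting families, and to mixed graphs, where they include the known
theorems on spanning trees. For digraphs, the decomposition can be computed in
strongly polynomial time. We also prove a discrete convex version. A separable
discrete convex function of the edge-loads of $k$ arborescences has a minimizer
whose distinct members remain affinely independent after restriction to the
edges loaded at a breakpoint.
\end{abstract}

\tableofcontents

\section{Introduction}

By Carath\'eodory's theorem, each point of a polytope $P$ is a convex
combination of affinely independent vertices. In combinatorial optimization one
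needs an integer counterpart. An integral element of $kP$ is to be written as a
sum of $k$ integral elements of $P$, so that the distinct summands are affinely
independent. If this is always possible, then $P$ is said to have the integer
Carath\'eodory property. The study of such decompositions was started by Cook,
Fonlupt, and Schrijver \cite{CFS} and by Seb\H{o} \cite{Sebo}. For general
Hilbert bases the analogous statement is false \cite{BGHMW}, so a packing
theorem does not by itself yield an independent packing.

Two classic packing theorems of Edmonds served as test cases, the one on matroid
bases and the one on arborescences. Gijswijt and Regts \cite{GR} settled the
first case, and Backman and Liu \cite{BL} later found a regular unimodular
triangulation of every matroid base polytope. Sharpening a question of
Seb\H{o}, Gijswijt and Regts asked whether the arborescence polytope has the
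integer Carath\'eodory property. Our main goal is to prove that it does, and
that it also has a regular unimodular triangulation.

The approach has a parallel in the work of Frank and Murota \cite{FM} on separable
discrete convex functions over box-TDI polyhedra. They turn the absence of an
improving unit step into an integral dual certificate, which shows that the
discrete optimum is a continuous optimum as well. We work
with the polytope of all fractional decompositions of a given vector. If an
integral decomposition is the unique continuous optimum of a linear function,
then it is a vertex, and so its members are independent. The polytope of
decompositions is not box-TDI with integral data, since it may have fractional
vertices. Hence the theorem of \cite{FM} cannot be applied to it directly. We
construct one particular objective for which integral certificates do exist. In
Section~\ref{SCconvex} this is combined with the optimality criterion of
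\cite{FM}, applied to the edge-loads, to treat an arbitrary separable discrete
convex function.

\subsection{Notions and notation}

Let $D=(V,A)$ be a loopless digraph with $n$ nodes and $m$ edges. Parallel edges
are allowed. An edge $uv$ {\bf enters} $X\subseteq V$ if $v\in X$ and
$u\notin X$. For $x\in\RR^A$, let $\varrho_x(X)$ be the sum of $x$ over the
edges entering $X$, and let $\delta_x(X):=\varrho_x(V-X)$. For $x\geq0$, the
function $\varrho_x$ is submodular. The characteristic vector of a set $B$ is
$\chi_B$, and $\widetilde x(B):=\sum[x(a):a\in B]$. Unit vectors are denoted by
$\chi_a$, $\chi_i$.

For a non-empty $R\subseteq V$, an edge-set $B$ is a {\bf branching with
root-set $R$} if each node is reachable from $R$ in $B$, no edge of $B$ has its
head in $R$, and each other node is the head of exactly one edge of $B$. When
$R=\{r\}$ for a fixed root $r$, we speak of an {\bf arborescence}. The
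{\bf arborescence polytope} is the convex hull of the characteristic vectors of
arborescences. We assume that it is non-empty. The {\bf branching polytope} is
defined in the same way from all branchings.

An integral polyhedron $P$ has the {\bf integer Carath\'eodory property}
({\bf ICP}) if, for every positive integer $k$, each integral $z\in kP$ can be
written as
\begin{equation}\label{icp}
z=\lambda_1v_1+\cdots+\lambda_tv_t,\qquad \lambda_1+\cdots+\lambda_t=k,
\end{equation}
where the $\lambda_i$ are positive integers and the $v_i$ are affinely
independent integral elements of $P$.

A {\bf configuration} is a non-negative integral matrix $M$ without zero
columns. Columns may be repeated. The columns $M_j$ generate $\cone(M)$, and
for $b\in\cone(M)$ the set
\[
Y(b):=\{y:\ My=b,\ y\geq0\}
\]
of decompositions of $b$ is a polytope. By a {\bf configuration of} a
$(0,1)$-polytope $P$ we mean one whose distinct columns are the vectors $(v,1)$
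for the vertices $v$ of $P$.

Let $c$ assign a number to each column. The {\bf cells} of $c$ are the index
sets $\{j:\pi M_j=c(j)\}$, where $\pi$ satisfies $\pi M\geq c$. If the columns
in each cell are linearly independent, then the cones they generate form a
{\bf regular triangulation} of $\cone(M)$. It is {\bf unimodular} if the columns
in each cell generate the lattice of all integral vectors in their linear span.
For a configuration of $P$, this is the usual notion of a regular unimodular
triangulation of $P$.

An {\bf integral box-TDI polyhedron} is one described by a box totally dual
integral system with integral data. Its integer dilations are again of this
kind, and its intersection with an integral box is an integral polyhedron
(see \cite{CGR,FM}). The intersection of two matroid base polytopes is an
example, and it is the convex hull of the common bases
\cite{Edmonds70,EG}.

A function $\varphi:\ZZ\to\ZZ\cup\{+\infty\}$ is {\bf discrete convex} if it is
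finite exactly on an interval, at each point $t$ of which
$\varphi(t-1)+\varphi(t+1)\geq2\varphi(t)$. If the inequality is strict, $t$ is
a {\bf breakpoint}. Given such a function $\varphi_s$ for each element $s$ of a
ground-set $S$, we call $\Phi(z):=\sum_{s\in S}\varphi_s(z(s))$ {\bf separable
discrete convex}. Its conjugate is
$\Phi^\bullet(w):=\sup\{wz-\Phi(z):z\in\ZZ^S\}$. If $\Phi(z)$ is finite, let
\[
S_\Phi(z):=\{s\in S:\ z(s)\mbox{ is a breakpoint of }\varphi_s\}.
\]

\subsection{Starting points}

By the theorem of Edmonds \cite{Edmonds73} on disjoint arborescences, each
integral element of the $k$-dilation of the arborescence polytope is a sum of
$k$ arborescences. Lov\'asz \cite{Lovasz} proved that theorem by growing the
arborescences edge by edge. Gabow and Manu \cite{GM} developed a capacitated
version of this procedure, which finds an integral packing with at most $m+n-2$
distinct members. Leston-Rey and Wakabayashi \cite{LW}, working in a general
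framework of kernel systems, reduced the bound to $m$, and to $m+q-1$ for
branchings with $q$ prescribed root-sets. See also \cite{LL}. These bounds
concern the number of members. Affine independence is a stronger requirement,
and it permits at most $m-n+2$ arborescences.

Independent decompositions were known in the following cases, among others.

\begin{theorem}[\cite{GR}; \cite{BL}]\label{known}
Matroid base polytopes, common base polytopes of two gammoids, and polyhedra
defined by a totally unimodular matrix and an integral right-hand side have the
ICP. Every matroid base polytope has a regular unimodular triangulation.
\finbox
\end{theorem}

Arborescences are the common bases of a partition matroid and a graphic matroid.
The latter need not be a gammoid, so Theorem~\ref{known} does not cover them.
We shall prove the following.

\begin{theorem}\label{main}
Every arborescence polytope has the integer Carath\'eodory property and a
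regular unimodular triangulation. A decomposition \eqref{icp} can be computed in
strongly polynomial time.
\end{theorem}

For the convex version we need the following form of the main tool of Frank and
Murota.

\begin{theorem}[{\cite[Corollary 2.14]{FM}}]\label{FMtool}
Let $z^*$ be an integral element of an integral box-TDI polyhedron
$Q\subseteq\RR^S$. Let $\ell:S\to\ZZ\cup\{-\infty\}$ and
$u:S\to\ZZ\cup\{+\infty\}$ satisfy $\ell\leq u$. Then the following are
equivalent.

{\rm (A)} Some integral $w^*$ with $\ell\leq w^*\leq u$ attains its minimum over
$Q$ at $z^*$.

{\rm (B)} $\widetilde\ell(S^-)\leq\widetilde u(S^+)$ whenever $S^-,S^+$ are
disjoint and $z^*+\chi_{S^+}-\chi_{S^-}\in Q$.
\finbox
\end{theorem}

\section{Integral rankings}

A {\bf ranking} of a configuration $M$ is a list $f_1,\dots,f_N$ of linear
functions of $y$, with integer coefficients, such that $My=0$ and
$f_1(y)=\cdots=f_N(y)=0$ imply $y=0$. For $b\in\cone(M)$, maximize $f_1$ over
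$Y(b)$, then maximize $f_2$ over the optimal face, and so on. The last face
consists of a single vertex $y_b$ of $Y(b)$, the {\bf best decomposition} of
$b$. The ranking is {\bf integral} if $y_b$ is integral for every integral
$b\in\cone(M)$.

\subsection{Properties and operations}

\begin{proposition}\label{face}
If $M$ has an integral ranking, then so has the configuration formed by the
columns lying in a face of $\cone(M)$.
\end{proposition}

\Proof
If $b$ lies in the face, then each element of $Y(b)$ is zero on all other
columns. Hence the restriction of the ranking will do.
\finbox

\medskip

The next operation is based on choosing a vertex of a fibre, an idea used for
projections in \cite{GR}.

\begin{proposition}\label{lift}
Let $M'$ and $M=LM'$ be configurations, where $L$ is an integral matrix. Suppose
that $M'$ has an integral ranking, and that the fibre
\[
\{b'\in\cone(M'):\ Lb'=b\}
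\]
is an integral polytope for each integral $b\in\cone(M)$. Then $M$ has an
integral ranking.
\end{proposition}

\Proof
List the components of $M'y$ first, and continue with the ranking of $M'$. This
is a ranking of $M$. Let $b\in\cone(M)$ be integral. As $y$ runs over $Y(b)$,
the vector $M'y$ runs over the fibre. The first part of the list therefore fixes
$M'y$ at a vertex $b'$ of the fibre, which is integral. The second part selects
the best decomposition of $b'$ with respect to $M'$, which is integral too.
\finbox

\subsection{The main tool}

The connection between integral optima and unimodular triangulations is well
known (see \cite{Sturmfels,OS}). We prove it in the form needed here.

\begin{theorem}\label{tool}
Suppose that $M$ has an integral ranking.

{\rm (A)} Each integral $b\in\cone(M)$ is a non-negative integer combination of
linearly independent columns of $M$.

{\rm (B)} There is an integral vector $c$ whose cells form a regular unimodular
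triangulation of $\cone(M)$.

In particular, if $M$ is a configuration of a polytope $P$, then $P$ has the ICP
and a regular unimodular triangulation.
\end{theorem}

\Proof
The columns in the support of a vertex of $Y(b)$ are linearly independent. Since
$y_b$ is an integral vertex, (A) follows.

Call a non-zero integral solution $d$ of $Md=0$ a circuit if its support is
minimal and its components have no common divisor greater than one. There are
finitely many circuits, and each edge of each polytope $Y(b)$ is parallel to one
of them. Choose an integer $K\geq1$ larger than $\sum_i|f_i(d)|$ for every
circuit $d$, and define $c$ by
\[
cy:=\sum_{i=1}^NK^{N-i}f_i(y).
\]
For a circuit $d$, the sign of $cd$ is that of the first non-zero $f_i(d)$. So
$cy$ strictly decreases along each edge of $Y(b)$ leaving $y_b$. Thus, for every
$b\in\cone(M)$, the vector $y_b$ is the unique maximizer of $cy$ over $Y(b)$.

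Let $J$ be the cell defined by $\pi$. Suppose that $y\geq0$ has its support in
$J$, and let $b:=My$. Then $cy=\pi b\geq cy'$ for every $y'\in Y(b)$, and hence
$y=y_b$. So two different non-negative vectors supported in $J$ have different
images, which means that the columns in $J$ are linearly independent.

Finally, let $b$ be an integral vector in the span of these columns. By adding
large integer multiples of them, we may assume that the coefficients of $b$ are
non-negative. These coefficients then form $y_b$, so they are integers. This
proves (B).
\finbox

\begin{remark}\rm
The choice of the ranking matters. Join the root to each of three nodes by two
parallel edges. The arborescence polytope is a $3$-dimensional cube. For $k=2$,
the all-one vector can be decomposed by giving weight $1/2$ to four pairwise
non-adjacent vertices of the cube. This decomposition is a fractional vertex of
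$Y(b)$.
\hfill$\bullet$
\end{remark}

\section{Packing covers of intersecting families}\label{SCcovers}

\subsection{Preparation}

It takes no extra effort to work in the setting of Frank \cite{Frank79} and
Szeg\H{o} \cite{Szego}. A family $\cF$ of non-empty subsets of $V$ is
{\bf intersecting} if $X,X'\in\cF$ and $X\cap X'\neq\emptyset$ imply
$X\cap X',\,X\cup X'\in\cF$. An edge-set {\bf covers} $\cF$ if each member of
$\cF$ is entered by one of its edges. We call intersecting families
$\cF_1,\dots,\cF_q$ {\bf compatible} if
\begin{equation}\label{mixed}
X\in\cF_i,\ \ X'\in\cF_j,\ \ X\cap X'\neq\emptyset
\quad\Longrightarrow\quad X\cap X'\in\cF_i\cap\cF_j .
\end{equation}
The basic example is that $\cF_i$ consists of all non-empty subsets of $V-R_i$,
for a root-set $R_i$. Fix compatible families $\cF_1,\dots,\cF_q$.

We record a partial cover together with the order in which it was built. For a
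sequence $\tau=(i;a_1,\dots,a_t)$, where $1\leq i\leq q$ and $a_j\in A$, let
$\cF(\tau)$ consist of the members of $\cF_i$ entered by none of
$a_1,\dots,a_t$. {\bf Words} are defined recursively. The $q$ sequences without
edges are the {\bf initial} words. If $\sigma$ is a word and the edge $a$ enters
an inclusionwise maximal member of $\cF(\sigma)$, then $\sigma a$ is a word.

The edges of a word $\tau$ are distinct, so there are finitely many words. We
write $\chi_\tau$ for the characteristic vector of these edges. A word $\tau$ is
{\bf complete} if $\cF(\tau)$ is empty, that is, if its edges cover $\cF_i$. A
word {\bf extends} each of its prefixes, including itself.

\begin{proposition}\label{compat}
The families $\cF(\tau)$, taken for all words $\tau$, are intersecting and
compatible.
\end{proposition}

\Proof
We show by induction that, for $\tau=(i;a_1,\dots,a_t)$,
\begin{equation}\label{heads}
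\cF(\tau)=\{X\in\cF_i:\ X\mbox{ contains none of the heads of }a_1,\dots,a_t\}.
\end{equation}
Suppose that this holds for $\sigma$. Then $\cF(\sigma)$ is intersecting. Let
$a=uv$ enter a maximal member $Z$ of $\cF(\sigma)$. If $v\in X\in\cF(\sigma)$,
then $X\cup Z\in\cF(\sigma)$, so $X\subseteq Z$ and $a$ enters $X$. Hence $a$
enters exactly those members of $\cF(\sigma)$ that contain $v$, and
\eqref{heads} holds for $\sigma a$. The proposition is immediate from
\eqref{mixed} and \eqref{heads}.
\finbox

\medskip

The next lemma is essentially Szeg\H{o}'s extension \cite{Szego} of the theorems
of Edmonds \cite{Edmonds73} and Frank \cite{Frank79}. We include the proof,
whose method is due to Lov\'asz \cite{Lovasz}.

\begin{lemma}\label{extend}
Let $\nu_1,\dots,\nu_k$ be words, not necessarily distinct, and let
$p(X):=|\{j:X\in\cF(\nu_j)\}|$. Let $g\in\ZZ^A_+$ satisfy
\begin{equation}\label{cut}
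\varrho_g(X)\geq p(X)\qquad\mbox{for every }X\subseteq V.
\end{equation}
Then the $\nu_j$ can be extended to complete words so that each edge $a$ is
appended at most $g(a)$ times in total.
\end{lemma}

\Proof
Suppose that $\nu_1$ is not complete, and let $Z$ be a maximal member of
$\cF:=\cF(\nu_1)$. Call $X$ {\bf dangerous} if $X\notin\cF$,
$X\cap Z\neq\emptyset$, and $\varrho_g(X)=p(X)>0$. It suffices to find an edge
$a$ with $g(a)>0$ that enters $Z$ but no dangerous set. Indeed, replacing
$\nu_1$ by $\nu_1a$ and $g$ by $g-\chi_a$ then preserves \eqref{cut}, and we can
use induction on $\widetilde g(A)$.

If there is no dangerous set, such an edge exists because
$\varrho_g(Z)\geq p(Z)\geq1$. Otherwise, let $W$ be a minimal dangerous set. By
Proposition~\ref{compat}, the set $W\cap Z$ belongs to each $\cF(\nu_j)$ that
contains $W$. As $p(W)>0$, it also belongs to $\cF$. Hence
\[
\varrho_g(W\cap Z)\geq p(W\cap Z)>p(W)=\varrho_g(W).
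\]
So there is an edge $a$ with $g(a)>0$ from $W-Z$ to $W\cap Z$.

Suppose that $a$ enters a dangerous set $X$. Then $X\cap W$ contains the head of
$a$. As $p(X)$ and $p(W)$ are positive, a family $\cF(\nu_j)$ containing one of
$X$ and $W$ contains $X\cap W$. If it contains both, it also contains $X\cup W$.
Therefore
\begin{align*}
p(X)+p(W)&\leq p(X\cap W)+p(X\cup W)\\
&\leq\varrho_g(X\cap W)+\varrho_g(X\cup W)
\leq\varrho_g(X)+\varrho_g(W)=p(X)+p(W).
\end{align*}
Equality in the first step shows that $X\cap W\notin\cF$, since $\cF$ contains
neither $X$ nor $W$. Equality in the second gives
$\varrho_g(X\cap W)=p(X\cap W)>0$. Thus $X\cap W$ is dangerous. It does not
contain the tail of $a$, which contradicts the minimality of $W$.
\finbox

\subsection{Main results}

Consider the cone
\begin{equation}\label{coneC}
C:=\Big\{(x,\lambda)\in\RR^A_+\times\RR^q_+:\
\varrho_x(X)\geq\sum[\lambda(i):X\in\cF_i]\ \mbox{ for every }X\subseteq V\Big\}.
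\end{equation}
Let $M$ be the configuration with a column $(\chi_\gamma,\chi_i)$ for each
complete word $\gamma=(i;\dots)$ and a {\bf slack column} $(\chi_a,0)$ for each
edge $a$. All columns lie in $C$. By Lemma~\ref{extend}, applied to initial
words, each integral element of $C$ is a sum of columns. As $C$ is rational,
$\cone(M)=C$.

For a decomposition $y$ and a word $\tau$, let
\[
\widetilde y(\tau):=\sum[y(\gamma):\ \gamma\mbox{ is a complete word extending }\tau].
\]
List all words $\tau_1,\dots,\tau_N$ in order of non-decreasing length, breaking
ties lexicographically. For a complete word we have
$\widetilde y(\gamma)=y(\gamma)$. These values and $My$ determine the slack
components. Hence $\widetilde y(\tau_1),\dots,\widetilde y(\tau_N)$ is a
ranking of $M$, which we call the {\bf prefix ranking}.

\begin{theorem}\label{prefix}
The prefix ranking is integral.
\end{theorem}

\Proof
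Let $b=(x,\lambda)\in C$ be integral and let $y:=y_b$. It suffices to prove, by
induction on $t$, that $\widetilde y(\tau_t)$ is an integer. For the initial
words these values are the numbers $\lambda(i)$. So let $\tau_t=\sigma a$, and
suppose that $\widetilde y$ is integer-valued on
$\cT:=\{\tau_1,\dots,\tau_{t-1}\}$. Note that $\cT$ is closed under taking
prefixes, and that it contains $\sigma$ and all initial words.

The {\bf stem} of a complete word $\gamma$ is its longest prefix in $\cT$, and
is denoted by $\gamma^\circ$. For $\nu\in\cT$, let
$h(\nu):=\sum[y(\gamma):\gamma^\circ=\nu]$. Then
\[
h(\nu)=\widetilde y(\nu)-\sum[\widetilde y(\nu e):\ e\in A,\ \nu e\in\cT],
\]
so $h(\nu)$ is a non-negative integer. Define the residual capacity $g$ and the
surplus $s$ by
\begin{equation}\label{resid}
g:=x-\sum_{\nu\in\cT}h(\nu)\chi_\nu,\qquad
s(X):=\varrho_g(X)-\sum[h(\nu):\ \nu\in\cT,\ X\in\cF(\nu)].
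\end{equation}
Both are integer-valued. We are going to prove the min-max formula
$\widetilde y(\sigma a)=\varepsilon$, where
\begin{equation}\label{step}
\varepsilon:=\min\Big(\{h(\sigma),\,g(a)\}\cup
\{s(X):\ a\mbox{ enters }X,\ X\notin\cF(\sigma)\}\Big).
\end{equation}
Since $\varepsilon$ is an integer, this will complete the induction.

\begin{claim}\label{weak}
We have $g\geq0$, $s\geq0$, and $\widetilde y(\sigma a)\leq\varepsilon$.
\end{claim}

\Proof
Let $d_\gamma:=\chi_\gamma-\chi_{\gamma^\circ}$ be the characteristic vector of
the edges of $\gamma$ after its stem. As $x\geq\sum_\gamma y(\gamma)\chi_\gamma$,
we have $g\geq\sum_\gamma y(\gamma)d_\gamma\geq0$. Let $\eta_\gamma(X)$ be $1$
if $X\in\cF(\gamma^\circ)$, and $0$ otherwise. Then
\begin{equation}\label{terms}
s(X)\geq\sum_\gamma y(\gamma)\,\big(\varrho_{d_\gamma}(X)-\eta_\gamma(X)\big).
\end{equation}
Since $\gamma$ is complete, each member of $\cF(\gamma^\circ)$ is entered by an
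edge after the stem. So each term in \eqref{terms} is non-negative.

Let $\gamma$ extend $\sigma a$. Since $\sigma\in\cT$ and $\sigma a\notin\cT$,
the stem of $\gamma$ is $\sigma$, and $d_\gamma(a)=1$. This gives
$\widetilde y(\sigma a)\leq h(\sigma)$ and $\widetilde y(\sigma a)\leq g(a)$. If
$a$ enters $X$ and $X\notin\cF(\sigma)$, then the term of $\gamma$ in
\eqref{terms} is at least $y(\gamma)$. Hence $\widetilde y(\sigma a)\leq s(X)$.
\finbox

\begin{claim}\label{strong}
There is a $y'\in Y(b)$ such that $\widetilde y'(\sigma a)\geq\varepsilon$ and
$\widetilde y'(\tau)\geq\widetilde y(\tau)$ for every $\tau\in\cT$.
\end{claim}

\Proof
Take $h(\nu)$ copies of each word $\nu\in\cT$, and replace $\varepsilon$ copies
of $\sigma$ by $\sigma a$. This is possible as $0\leq\varepsilon\leq h(\sigma)$.
For each $\tau\in\cT$, exactly $\widetilde y(\tau)$ members of the resulting
list extend $\tau$. Let $g':=g-\varepsilon\chi_a\geq0$. Then $g'$ and the
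characteristic vectors of the listed words add up to $x$.

We check \eqref{cut} for this list and $g'$. Before the replacement, the
difference of the two sides was $s(X)\geq0$. If $a$ does not enter $X$, then
neither side changes. If $a$ enters $X$ and $X\in\cF(\sigma)$, then both sides
decrease by $\varepsilon$. If $a$ enters $X$ and $X\notin\cF(\sigma)$, then the
difference decreases by $\varepsilon$, and $\varepsilon\leq s(X)$.

By Lemma~\ref{extend}, the listed words can be completed within capacity $g'$.
Let $y'(\gamma)$ be the number of times that $\gamma$ is obtained, and assign
the unused capacity to the slack columns. Exactly $\lambda(i)$ of the words
start with $i$, so $y'\in Y(b)$. Completing a word keeps all of its prefixes,
and the required inequalities follow.
\finbox

\medskip

If $\widetilde y(\sigma a)<\varepsilon$, then $y'$ is at least as good as $y$ in
each of the first $t-1$ members of the ranking, and strictly better in the
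$t$-th. This contradicts $y=y_b$. Thus $\widetilde y(\sigma a)=\varepsilon$.
\BB

\medskip

Together with Theorem~\ref{tool}, this gives our general result.

\begin{theorem}\label{general}
Let $\cF_1,\dots,\cF_q$ be compatible intersecting families. The cone $C$ in
\eqref{coneC} has a regular unimodular triangulation in which each generator has
the form $(\chi_a,0)$, or the form $(\chi_B,\chi_i)$ with $B$ covering $\cF_i$.
Each integral element of $C$ is a non-negative integer combination of linearly
independent vectors of these two kinds.
\finbox
\end{theorem}

\begin{remark}\rm
Appending an edge with the largest feasible multiplicity is a familiar step in
capacitated packing algorithms (compare \cite{GM,LW,LL}). The additional point
is Claim~\ref{weak}. The quantity that stops the step also bounds
$\widetilde y(\sigma a)$ for every fractional decomposition agreeing with the
previous steps. This is why the outcome is a vertex of $Y(b)$.
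\hfill$\bullet$
\end{remark}

\begin{corollary}\label{dominant}
For an intersecting family $\cF$, the polyhedron
$Q:=\{x\geq0:\varrho_x(X)\geq1\mbox{ for every }X\in\cF\}$ has the ICP.
\end{corollary}

\Proof
Let $z\in kQ$ be integral, and apply Theorem~\ref{general} to $(z,k)$. We obtain
$z=\sum_j\lambda_j\chi_{B_j}+d$, where $d\geq0$ is the contribution of the slack
columns. If $d=0$, we are done. Otherwise the vectors $(\chi_{B_j},1)$ and
$(d,0)$ are linearly independent, and we replace one copy of $\chi_{B_1}$ by
$\chi_{B_1}+d\in Q$.
\finbox

\section{Special polytopes}

\subsection{Arborescences and branchings}

Let $R_1,\dots,R_q$ be non-empty subsets of $V$, and let $\cF_i$ consist of the
non-empty subsets of $V-R_i$. For a word $\tau=(i;\dots)$, let $U(\tau)$ consist
of $R_i$ and the heads of the edges of $\tau$. By \eqref{heads}, $\cF(\tau)$ is
the family of non-empty subsets of $V-U(\tau)$. So a word is extended by an edge
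leaving $U(\tau)$. It follows that the edge-sets of the complete words starting
with $i$ are exactly the branchings with root-set $R_i$.

\begin{theorem}\label{branch}
There is a configuration with an integral ranking whose distinct columns are the
vectors $(\chi_B,\chi_i)$, where $B$ is a branching with root-set $R_i$. In
particular, the arborescence polytope and the branching polytope have the ICP
and a regular unimodular triangulation.
\end{theorem}

\Proof
The function $\widetilde x(A)-\sum_i\lambda(i)|V-R_i|$ is $0$ on the columns of
complete words and $1$ on the slack columns. So the former are exactly the
columns in a face of $C$. The first statement follows from
Theorem~\ref{prefix} and Proposition~\ref{face}. For the arborescence polytope,
take $q=1$ and $R_1=\{r\}$, and apply Theorem~\ref{tool}.

For the branching polytope, add a new root with one edge to each node. Deleting
the new edges gives a bijection from the arborescences of the new digraph to the
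branchings of $D$. The component of the new edge with head $v$ is
$1-\varrho_x(\{v\})$, where $x$ is the vector on the old edges. Hence the two
polytopes are isomorphic by an affine map that preserves integrality in both
directions.
\finbox

\begin{remark}\rm
For the arborescence polytope $P$, the number of distinct arborescences in
\eqref{icp} is at most $\dim P+1\leq m-n+2$. The bound $\dim P+1$ is best
possible for every digraph. Indeed, $P$ has a rational point that is not in the
affine hull of any $\dim P$ vertices.
\hfill$\bullet$
\end{remark}

\subsection{Mixed graphs}

Let $G$ be a loopless mixed graph on $V$, with a set $E$ of undirected edges and
a set $A$ of directed edges, and let $S:=E\cup A$. A subset of $S$ is a
{\bf mixed arborescence} if its undirected edges can be oriented so as to give
an arborescence of root $r$. Their packing theorem is due to Frank
\cite{Frank81}. Let $P_G\subseteq\RR^S$ be the convex hull of the mixed
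arborescences, assumed to be non-empty. It is the arborescence polytope if $E$
is empty, and the spanning tree polytope if $A$ is empty.

\begin{proposition}\label{mixedbox}
$P_G$ is an integral box-TDI polytope.
\end{proposition}

\Proof
Let $G_1$ be the underlying graph of $G$. Let $G_2$ arise from $G$ by replacing
each directed edge $uv$ by an undirected edge $rv$. A mixed arborescence is a
spanning tree of both graphs. Conversely, let $T$ be a spanning tree of both. As
$T$ is a tree of $G_2$, each component of $(V,T\cap E)$ contains the head of
exactly one edge of $T\cap A$, except for the component of $r$, which contains
none. Orient each component away from this head, or from $r$. Then $T$ becomes
an oriented spanning tree of $G_1$ in which each node other than $r$ has
in-degree one, that is, an arborescence. Thus $P_G$ is the common base polytope
of two matroids.
\finbox

\begin{theorem}\label{mixedthm}
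The polytope $P_G$, and each of its projections to a subset of the coordinates,
has the ICP and a regular unimodular triangulation.
\end{theorem}

\Proof
Let $D'$ arise from $G$ by replacing each $e\in E$ by two opposite edges $e'$
and $e''$. Let $M'$ be the configuration of the arborescence polytope of $D'$
given by Theorem~\ref{branch}. Let $L$ add the components of $e'$ and $e''$ for
each $e\in E$, and keep the other components. Then $M:=LM'$ is a configuration
of $P_G$.

Let $(z,k)\in\cone(M)$ be integral, so that $\widetilde z(S)=k(n-1)$. By the
proof of Theorem~\ref{branch}, the fibre of $(z,k)$ consists of the pairs
$(x,k)$ for which $x\geq0$, $L(x,k)=(z,k)$, and $\varrho_x(X)\geq k$ for all
non-empty $X\subseteq V-r$. Let $x_0$ agree with $z$ on $A$, and let
$x_0(e'):=z(e)$ and $x_0(e''):=0$. In terms of the variables $t(e'):=x(e'')$,
which determine $x$, the fibre is described by
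\begin{align*}
&0\leq t(e')\leq z(e)&&(e\in E),\\
&\varrho_t(X)-\delta_t(X)\leq\varrho_{x_0}(X)-k&&(\emptyset\neq X\subseteq V-r).
\end{align*}
The right-hand side is an integer-valued submodular function on an intersecting
family. So this is a submodular flow polyhedron, which is integral by the
theorem of Edmonds and Giles \cite{EG}. By Proposition~\ref{lift}, $M$ has an
integral ranking.

For a coordinate projection, the fibre of an integral vector is the intersection
of $kP_G$ with an integral box. It is integral by Proposition~\ref{mixedbox},
so Proposition~\ref{lift} applies once more. Theorem~\ref{tool} completes the
proof.
\finbox

\subsection{Computing the decomposition}

The following proposition completes the proof of Theorem~\ref{main}.

\begin{proposition}
Let $P$ be an arborescence polytope and let $z\in kP$ be integral. A
decomposition \eqref{icp} can be found with $O(n^2m^2)$ minimum cut computations
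in networks of polynomial size.
\end{proposition}

\Proof
We compute the best decomposition of $(z,k)$ by following the proof of
Theorem~\ref{prefix}. We start with $h=k$ on the initial word and with $g=z$. At
the word $\sigma a$ we evaluate \eqref{step}, move $\varepsilon$ units of $h$
from $\sigma$ to $\sigma a$, and decrease $g(a)$ by $\varepsilon$. If
$h(\sigma)=0$, then $\varepsilon=0$. So only the words $\sigma$ that receive a
positive value have to be stored and extended. Each of them is a prefix of one
of the at most $m-n+2$ complete words in the final decomposition. Hence there
are $O(nm)$ such words, and \eqref{step} is evaluated $O(nm^2)$ times.

For a non-empty set $X$, we have
\[
s(X)+k=\varrho_g(X)+\sum[h(\nu):\ U(\nu)\cap X\neq\emptyset].
\]
Give the edges of $D$ the capacities $g$, and add a source. For each $\nu$ with
$h(\nu)>0$, add a node, an edge of capacity $h(\nu)$ from the source to this
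node, and edges of infinite capacity from this node to the elements of $U(\nu)$.
Then $s(X)+k$ is the least capacity of a cut whose sink side meets $V$ in $X$.
For $a=uv$, the sets in \eqref{step} are those that contain $v$, avoid $u$, and
contain some node of $U(\sigma)-u$. So $n$ minimum cut computations suffice for
one evaluation. All finite capacities are integers between $0$ and $k$.
\finbox

\section{Separable discrete convex functions}\label{SCconvex}

\subsection{Min-max theorem with an independent optimum}

So far the sum of the arborescences was prescribed. Now we only pay for it,
according to a separable discrete convex function $\Phi$. Formula
\eqref{minmax} below is that of Frank and Murota \cite{FM}, applied to $kP_G$.
The new assertion concerns the form of an optimal solution.

\begin{theorem}\label{convex}
Let $G$ be a mixed graph, let $k$ be a positive integer, and let $\mu(w)$ denote
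the minimum $w$-cost of a mixed arborescence. Let $\Phi$ be a separable discrete
convex function on $\ZZ^S$ that is finite on some integral element of $kP_G$.
Then
\begin{align}
&\min\{\Phi(\chi_{B_1}+\cdots+\chi_{B_k}):\
B_1,\dots,B_k\ \mbox{\rm mixed arborescences}\}\nonumber\\
&\qquad=\max\{k\mu(w)-\Phi^\bullet(w):\ w\in\ZZ^S\}.\label{minmax}
\end{align}
Moreover, there is an optimal list, with sum $z$, whose distinct members have
affinely independent restrictions to $S_\Phi(z)$. In particular, it has at most
$|S_\Phi(z)|+1$ distinct members.
\end{theorem}

\Proof
Let $Q:=kP_G$. By Theorem~\ref{mixedthm}, the sums in \eqref{minmax} are exactly
the integral elements of $Q$. For such an element $z$ and an integral $w$, we
have $\Phi(z)\geq wz-\Phi^\bullet(w)\geq k\mu(w)-\Phi^\bullet(w)$. So
$\min\geq\max$.

Let $z^*$ minimize $\Phi$ over the integral elements of $Q$, and let
\[
\ell(s):=\varphi_s(z^*(s))-\varphi_s(z^*(s)-1),\qquad
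u(s):=\varphi_s(z^*(s)+1)-\varphi_s(z^*(s)).
\]
If $S^-$ and $S^+$ are disjoint and $z':=z^*+\chi_{S^+}-\chi_{S^-}\in Q$, then
\[
\widetilde u(S^+)-\widetilde\ell(S^-)=\Phi(z')-\Phi(z^*)\geq0,
\]
where the value $+\infty$ may occur. By Proposition~\ref{mixedbox} and
Theorem~\ref{FMtool}, there is an integral $w^*$ with $\ell\leq w^*\leq u$ and
$w^*z^*=k\mu(w^*)$. By convexity, the integers $t$ that minimize
$\varphi_s(t)-w^*(s)t$ form an interval containing $z^*(s)$. Let $I_s$ be the
convex hull of this interval. The polytope
\[
Q^*:=\{x\in Q:\ w^*x=k\mu(w^*),\ \ x(s)\in I_s\mbox{ for each }s\in S\}
\]
contains $z^*$. Each of its integral elements $z$ satisfies
\[
\Phi(z)=w^*z-\Phi^\bullet(w^*)=k\mu(w^*)-\Phi^\bullet(w^*).
\]
This proves \eqref{minmax}, and it shows that all these elements are optimal.

As $Q^*$ is a face of the intersection of $Q$ with an integral box, it is an
integral polytope. Let $z$ be a vertex of $Q^*$, and write
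$z=\sum_i\lambda_iv_i$ as in \eqref{icp}. Suppose that $\sum_i\alpha_i=0$ and
that $d:=\sum_i\alpha_iv_i$ vanishes on $S_\Phi(z)$. We have to show that each
$\alpha_i$ is zero.

For small $\theta>0$, both vectors
$z\pm\theta d=\sum_i(\lambda_i\pm\theta\alpha_i)v_i$ belong to $Q$. They
minimize $w^*$ over $Q$, since their midpoint does. A finite endpoint of $I_s$
is a breakpoint of $\varphi_s$, so $z(s)$ is in the interior of $I_s$ whenever
$d(s)\neq0$. Hence $z\pm\theta d\in Q^*$ for small $\theta$. As $z$ is a vertex,
$d=0$. The affine independence of the $v_i$ now gives $\alpha_i=0$ for each $i$.
\finbox

\subsection{Special discrete convex functions}

Let $z_0\in kP_G$ be integral. If $\Phi$ is $0$ at $z_0$ and $+\infty$
elsewhere, then Theorem~\ref{convex} returns the ICP. Another choice of $\Phi$
gives a statement on cheapest packings under capacities.

\begin{corollary}\label{basic}
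Let $c\in\ZZ^S$ and $g\in\ZZ_+^S$, and let $k$ be a positive integer. Suppose
that the linear program
\begin{equation}\label{LP}
\min\Big\{\sum_B\widetilde c(B)y(B):\ \sum_By(B)=k,\ \
\sum_By(B)\chi_B\leq g,\ \ y\geq0\Big\}
\end{equation}
is feasible, where $B$ runs over the mixed arborescences. Then it has an optimal
solution that is both integral and a vertex of the feasible region. The number
of its positive components is at most one more than the number of saturated
edges.
\end{corollary}

\Proof
Let $\varphi_s(t):=c(s)t$ for $t\leq g(s)$, and $\varphi_s(t):=+\infty$
otherwise. The polytope $\{x\in kP_G:x\leq g\}$ is non-empty and integral, so
the minimum in \eqref{minmax} equals that in \eqref{LP}. Let $y(B)$ be the
multiplicity of $B$ in the list provided by Theorem~\ref{convex}. The only
breakpoint of $\varphi_s$ is $g(s)$, so $S_\Phi(z)$ is the set of saturated
edges. The independence statement says that $y$ is determined by the constraints
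of \eqref{LP} that it meets with equality.
\finbox

\begin{remark}\rm
The proof of Theorem~\ref{convex} works for every integral box-TDI polytope with
the ICP. We do not decide whether, among such polytopes, the ICP follows from
the mere existence of integer decompositions (see the discussion in
\cite{CGR}). The question of Gijswijt and Regts \cite{GR} on the common bases of
two strongly base orderable matroids is not settled here either. Our argument
needs a criterion, such as Lemma~\ref{extend}, for completing many partial
solutions at the same time.
\hfill$\bullet$
\end{remark}

\end{document}
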